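\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\HH{\mathbb H}
\newcommand\Dir{{\cal D}_\ast}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\capa{{\rm Cap}\,}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}
\let\phi=\varphi

\title{\bf Univalent symbols on the Dirichlet space with a prescribed set of contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We give a short proof of a theorem of Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza: each compact subset of the unit circle of logarithmic capacity zero is the peak set of a symbol $\phi$ in the disk algebra whose composition operator on the Dirichlet space has approximation numbers $O(\e^{-b\sqrt n})$, and so lies in every Schatten class. We build a univalent symbol from a single Evans potential, and the operator estimate then reduces to the Cauchy--Schwarz inequality. The same proof gives $a_n(C_\phi)\leq \e^{-n\eps_n}$ for any prescribed positive sequence $\eps_n\to0$.}
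\medskip

\noindent{\bf MSC 2020.} Primary: 47B33 -- Secondary: 30C85; 31A15; 47B06; 47B10.
\medskip

\noindent{\bf Key-words.} approximation numbers -- composition operator -- Dirichlet space -- Evans potential -- logarithmic capacity -- univalent function

\section{Introduction, notation and background}

\subsection{Introduction}

Let $\phi$ be a Schur function, that is, an analytic map of the unit disk $\D$ into itself, and let $C_\phi f=f\circ\phi$. Writing $\phi^\ast$ for the radial limit of $\phi$ on the unit circle $\T$, consider the sets of contact points
\begin{displaymath}
E_\phi=\{\zeta\in\T\,;\ |\phi^\ast(\zeta)|=1\},\qquad
E_\phi(1)=\{\zeta\in\T\,;\ \phi^\ast(\zeta)=1\}.
\end{displaymath}

On the Dirichlet space $\Dir$, strong compactness of $C_\phi$ forces these sets to be small. E.~A.~Gallardo-Guti\'errez and M.~J.~Gonz\'alez \cite{GG} showed that $E_\phi$ has logarithmic capacity zero as soon as $C_\phi$ is Hilbert--Schmidt. O.~El-Fallah, K.~Kellay, M.~Shabankhah and H.~Youssfi \cite{EKSY} showed that all compact sets of capacity zero occur in this way. Their result was strengthened in \cite{LLQR1}, Theorem~4.1:

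\begin{theorem}[Lef\`evre, Li, Queff\'elec, Rodr\'{\i}guez-Piazza]\label{known}
\hfill\\
If $K\subseteq\T$ is compact and $\capa K=0$, then some Schur function $\phi\in A(\D)\cap\Dir$ satisfies $E_\phi=E_\phi(1)=K$ and $a_n(C_\phi)\leq a\,\e^{-b\sqrt n}$, with constants $a,b>0$. In particular, $C_\phi\in S_p(\Dir)$ for all $p>0$.
\end{theorem}

In \cite{LLQR2}, the same authors replaced $\e^{-b\sqrt n}$ by an arbitrary subexponential rate. In both papers the symbol is $\chi\circ q$, where $\chi$ maps $\D$ onto a domain with a cusp at $1$ and $q$ peaks on $K$. The main obstacle is that $C_q$ has to be bounded on $\Dir$. In \cite{LLQR1} it is overcome by constructing a function of finite Dirichlet integral whose real part tends to infinity at $K$. That construction uses the equilibrium measures of neighbourhoods of $K$, Frostman's theorem, the Fourier formula for the energy and estimates of Poisson integrals, and it is followed by a Hilbert--Schmidt estimate for $C_q$. The cusp is treated with Luecking's criterion in \cite{LLQR1}, and its rate $\e^{-b\sqrt n}$ is obtained with Blaschke products and the Carleson embedding theorem in \cite{LLQR2}, Section~3.
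\medskip

We keep the form $\chi\circ q$, but choose $q$ \emph{univalent}. The obstacle then disappears, because the norm of $f\circ\phi$ depends only on the image of $\phi$. In Section~\ref{sec thin}, we write down a domain so thin that every univalent symbol fixing $0$ with values in it has the required approximation numbers (Proposition~\ref{thin}). In Section~\ref{sec capa}, we define $q$ by one formula from a measure on $K$ with infinite potential on $K$, and obtain Theorem~\ref{known} with a univalent symbol and an arbitrary subexponential rate (Theorem~\ref{main}). None of the tools listed above is needed, and capacity enters only through its definition.
\medskip

The ingredients are classical, although we prove them here. Lemma~\ref{evans} is G.~C.~Evans's theorem \cite{Evans}. Univalence is checked by the Noshiro--Warschawski argument (see \cite{Duren}, Chapter~2), and the univalence of complex potentials of measures on a line is familiar from the theory of comb domains (see \cite{EY}). For the boundary values of conformal maps on sets of capacity zero, see A.~A.~Danielyan and V.~Totik \cite{DT}, and above all C.~J.~Bishop \cite{Bishop}, who proved that the compact sets of capacity zero are exactly the interpolation sets for conformal maps. We claim no novelty for Theorem~\ref{univalent}, nor for the idea of making a conformal map out of an Evans potential. Bounding $a_n(C_\phi)$ by truncating Taylor series, for symbols with a thin image, is the method of \cite{LLQR2}, Section~2. Our contribution is to combine these facts into a proof of Theorem~\ref{known}. To our knowledge, it has not been noticed before that the symbol in that theorem can be univalent.

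\subsection{Notation and background}

We write $dA=dx\,dy/\pi$, and $A(\D)$ for the algebra of functions continuous on $\overline\D$ and analytic in $\D$. The Dirichlet space $\Dir$ consists of the analytic functions $f(z)=\sum_{k\geq1}c_kz^k$ on $\D$ for which
\begin{displaymath}
\|f\|^2=\int_\D|f'|^2\,dA=\sum_{k\geq1}k\,|c_k|^2<\infty .
\end{displaymath}
The approximation numbers of an operator $S$ on $\Dir$ are
\begin{displaymath}
a_n(S)=\inf\{\|S-R\|\,;\ {\rm rank}\,R<n\},\qquad n\geq1,
\end{displaymath}
and $S$ belongs to the Schatten class $S_p(\Dir)$ when $\sum_n a_n(S)^p<\infty$.

\emph{Univalent} means analytic and injective in the open disk; boundary values may be repeated. Apart from basic analysis, the only result that we quote is the Riemann mapping theorem with Carath\'eodory's extension (see \cite{Pom}, Theorem~2.6).

\begin{theorem}[Riemann, Carath\'eodory]\label{RC}
Let $\Omega$ be the interior of a Jordan curve, with $0\in\Omega$ and $1\in\partial\Omega$. There is a homeomorphism $\chi\colon\overline\D\to\overline\Omega$ which maps $\D$ conformally onto $\Omega$, with $\chi(0)=0$ and $\chi(1)=1$.
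\end{theorem}

For Theorem~\ref{known} itself, even this can be avoided: see the final remark.

\subsubsection{Logarithmic capacity}

For a compact set $K\subseteq\T$, let $P(K)$ be the weak$^\ast$ compact set of Borel probability measures on $K$. The potential and the energy of $\mu\in P(K)$ are
\begin{displaymath}
U_\mu(z)=\int_K\log\frac{\e}{|z-\zeta|}\,d\mu(\zeta)\quad(z\in\overline\D),
\qquad I(\mu)=\int_K U_\mu\,d\mu .
\end{displaymath}
The kernel is positive, since $|z-\zeta|\leq2$. The condition $\capa K=0$ means that $I(\mu)=\infty$ for every $\mu\in P(K)$.

\section{Univalent symbols with a thin image}\label{sec thin}

All the operator theory that we need is in the next statement, which does not involve $K$.

\begin{proposition}\label{thin}
Let $(\eps_n)_{n\geq1}$ be positive numbers tending to $0$. There is a Jordan domain $\Omega$, with $0\in\Omega\subseteq\D$ and $\overline\Omega\cap\T=\{1\}$, such that, for every univalent $\phi\colon\D\to\Omega$ with $\phi(0)=0$, the operator $C_\phi$ is bounded on $\Dir$ and
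\begin{displaymath}
a_n(C_\phi)\leq\e^{-n\eps_n},\qquad n\geq1 .
\end{displaymath}
\end{proposition}

\noindent{\bf Proof.} The sequence $\omega_k=\max_{j\leq k}\e^{2j\eps_j}$ is nondecreasing, with $\omega_k\geq1$ and $\omega_k^{1/k}\to1$. Hence
\begin{displaymath}
W(r)=\sum_{k\geq1}k\,\omega_k\,r^{2k-2}
\end{displaymath}
is finite, continuous, increasing and at least $1$ on $[0,1)$. Put
\begin{displaymath}
h(x)=\frac{\min(x+\frac12,\,1-x)}{2\,W\big(\frac{1+|x|}{2}\big)},\qquad
\Omega=\{x+iy\,;\ -\tfrac12<x<1,\ |y|<h(x)\}.
\end{displaymath}
The function $h$ is continuous and positive on $(-\frac12,1)$ and tends to $0$ at both ends. So $\Omega$ is a Jordan domain, $0\in\Omega$ and $1\in\partial\Omega$. As $h(x)\leq(1-|x|)/2$, every $w=x+iy\in\overline\Omega$ satisfies $|w|\leq(1+|x|)/2$. This gives $\overline\Omega\setminus\{1\}\subseteq\D$, and also
\begin{equation}\label{mass}
\int_\Omega W(|w|)\,dA(w)\leq\frac1\pi\int_{-1/2}^1\min(x+\tfrac12,\,1-x)\,dx\leq1 .
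\end{equation}

For $f(z)=\sum_{k\geq1}c_kz^k$ in $\Dir$, let $f_n(z)=\sum_{k\geq n}c_kz^k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|f_n'(w)|^2\leq\|f\|^2\sum_{k\geq n}k\,|w|^{2k-2}\leq\frac{\|f\|^2}{\omega_n}\,W(|w|),\qquad w\in\D.
\end{equation}
Since $\phi$ is univalent and $\phi(\D)\subseteq\Omega$, the substitution $w=\phi(z)$ and \eqref{mass} give
\begin{displaymath}
\|f_n\circ\phi\|^2=\int_{\phi(\D)}|f_n'|^2\,dA\leq\frac{\|f\|^2}{\omega_n}\leq\e^{-2n\eps_n}\|f\|^2 .
\end{displaymath}
For $n=1$, this says that $C_\phi$ is bounded. For general $n$, it says that $C_\phi$ is within $\e^{-n\eps_n}$ of the operator $f\mapsto\sum_{k<n}c_k\phi^k$, whose rank is less than $n$. \qed

\section{Capacity and contact points of univalent symbols}\label{sec capa}

Here is the form in which we prove Theorem~\ref{known}.

\begin{theorem}\label{main}
Let $K\subseteq\T$ be compact with $\capa K=0$, and let $(\eps_n)_{n\geq1}$ be positive numbers tending to $0$. There is a univalent Schur function $\phi$ such that:
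\smallskip

1) $\phi\in A(\D)\cap\Dir$;
\smallskip

2) $E_\phi=E_\phi(1)=K$;
\smallskip

3) $C_\phi$ is bounded on $\Dir$ and $a_n(C_\phi)\leq\e^{-n\eps_n}$ for all $n\geq1$.
\smallskip

\noindent The choice $\eps_n=1/\sqrt n$ gives $a_n(C_\phi)\leq\e^{-\sqrt n}$, and hence $C_\phi\in\bigcap_{p>0}S_p(\Dir)$.
\end{theorem}

Thanks to Proposition~\ref{thin}, it is enough to send $K$, and nothing else, to the point $1$ by a univalent map.

\begin{theorem}\label{univalent}
Let $K\subseteq\T$ be compact and nonempty, with $\capa K=0$. There is a univalent Schur function $q\in A(\D)$ such that $q(0)=0$ and $\{z\in\overline\D\,;\ q(z)=1\}=K$.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{main}.} If $K$ is empty, take $\phi(z)=cz$ with $c=\exp(-\sup_n\eps_n)$; then $C_\phi$ is diagonal and $a_n(C_\phi)=c^n$.

Otherwise, take $\Omega$ from Proposition~\ref{thin}, $\chi\colon\overline\D\to\overline\Omega$ from Theorem~\ref{RC}, and $q$ from Theorem~\ref{univalent}. The function $\phi=\chi\circ q$ belongs to $A(\D)$, is univalent, fixes $0$ and maps $\D$ into $\Omega$. Proposition~\ref{thin} gives 3), and then $\phi=C_\phi(z)\in\Dir$, which completes 1). Finally, since $\overline\Omega\cap\T=\{1\}$ and $\chi$ is injective on $\overline\D$,
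\begin{displaymath}
|\phi(z)|=1\iff\phi(z)=1\iff q(z)=1\iff z\in K ,
\end{displaymath}
and 2) follows. \qed
\bigskip

The map $q$ will be written in terms of the following measure.

\begin{lemma}[Evans]\label{evans}
Let $K\subseteq\T$ be compact and nonempty, with $\capa K=0$. There is $\mu\in P(K)$ such that $U_\mu(z)\to\infty$ whenever $z\in\overline\D$ tends to a point of $K$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{univalent}.} Arc length has finite energy, so $K\neq\T$, and after a rotation of the variable we may assume that $-1\notin K$. Let $X=\overline\D\setminus(K\cup\{-1\})$ and $\HH=\{w\,;\ \Re w>0\}$. For $z\in X$ and $\zeta\in K$, both $1-\bar\zeta z$ and $1+z$ lie in $\HH$. With $\mu$ as in the lemma and principal logarithms, we can therefore define
\begin{equation}\label{def F}
F(z)=\int_K\big[\log(1-\bar\zeta z)-\log(1+z)\big]\,d\mu(\zeta),\qquad z\in X .
\end{equation}
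This function is continuous on $X$ and analytic in $\D$, with $F(0)=0$ and $|\Im F|<\pi$. The involution $T(z)=(1-z)/(1+z)$ exchanges $\D$ and $\HH$, so $s\mapsto T(\e^{s/2})$ maps the strip $|\Im s|<\pi$ conformally onto $\D$. Thus
\begin{equation}\label{def q}
q=T(\e^{F/2})
\end{equation}
is a continuous map of $X$ into $\D$, analytic in $\D$, with $q(0)=0$.
\smallskip

1) \emph{Univalence.} It suffices to show that $G=F\circ T$ is injective on $\HH$. For $z=T(w)$, we have
\begin{displaymath}
\frac{1-\bar\zeta z}{1+z}=\frac{1+\bar\zeta}{2}\,\big(w-T(\zeta)\big),
\qquad\text{whence}\qquad
G'(w)=\int_K\frac{d\mu(\zeta)}{w-T(\zeta)} .
\end{displaymath}
Each $T(\zeta)$ is purely imaginary, so $\Re G'>0$ on $\HH$. For distinct $w_0,w_1\in\HH$, it follows that
\begin{displaymath}
\Re\frac{G(w_1)-G(w_0)}{w_1-w_0}=\int_0^1\Re G'\big(w_0+t(w_1-w_0)\big)\,dt>0 ,
\end{displaymath}
and so $G(w_1)\neq G(w_0)$.
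\smallskip

2) \emph{Boundary values.} By \eqref{def F},
\begin{displaymath}
\Re F(z)=1-U_\mu(z)-\log|1+z| .
\end{displaymath}
If $z\in X$ tends to a point of $K$, then $\Re F(z)\to-\infty$ by the lemma, so $q(z)\to1$. If $z$ tends to $-1$, then $U_\mu(z)$ stays bounded, so $\Re F(z)\to+\infty$ and $q(z)\to-1$. Setting $q=1$ on $K$ and $q(-1)=-1$ therefore makes $q$ continuous on $\overline\D$. As $q(X)\subseteq\D$, the value $1$ is taken only on $K$. \qed
\bigskip

\noindent{\bf Proof of Lemma~\ref{evans}.} We apply the usual first variation argument of potential theory to a truncated kernel. For $N\geq1$ and $\nu\in P(K)$, let
\begin{displaymath}
k_N(z,\zeta)=\min\Big(N,\,\log\frac{\e}{|z-\zeta|}\Big),\qquad
I_N(\nu)=\iint k_N\,d\nu\,d\nu .
\end{displaymath}
Since $k_N$ is continuous on $K\times K$, the functional $I_N$ is weak$^\ast$ continuous on $P(K)$. By monotone convergence, $I_N(\nu)$ increases to $I(\nu)=\infty$ for each $\nu$.

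Fix $j\geq1$. The open sets $\{I_N>2^j\}$ increase with $N$ and cover the compact set $P(K)$, so one of them is all of $P(K)$. For that $N$, let $\nu_j$ minimize $I_N$. If $z\in K$, the quadratic polynomial $t\mapsto I_N\big((1-t)\nu_j+t\delta_z\big)$ attains its minimum over $[0,1]$ at $t=0$. Its derivative there, $2\int k_N(z,\zeta)\,d\nu_j(\zeta)-2I_N(\nu_j)$, is thus nonnegative. Consequently,
\begin{displaymath}
U_{\nu_j}(z)\geq\int_K k_N(z,\zeta)\,d\nu_j(\zeta)\geq I_N(\nu_j)>2^j
\qquad\text{for every }z\in K .
\end{displaymath}
The probability measure $\mu=\sum_{j\geq1}2^{-j}\nu_j$ then has $U_\mu=\infty$ everywhere on $K$. By Fatou's lemma, $\liminf_{z\to z_0}U_\mu(z)\geq U_\mu(z_0)=\infty$ for each $z_0\in K$. \qed
\bigskip

The proof of Theorem~\ref{main}, and so of Theorem~\ref{known}, is complete.
\bigskip

\noindent{\bf Remark.} If one only wants the rate of Theorem~\ref{known}, an elementary function can replace the Riemann map. With $q$ as in Theorem~\ref{univalent}, let
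\begin{displaymath}
u=\log\Big(\e+\log\frac1{1-q}\Big),\qquad \phi=\frac{u-1}{u+1} .
\end{displaymath}
Then $u$ is univalent, $u(0)=1$, and $u$ is continuous on $\overline\D\setminus K$ and tends to infinity at $K$. Write $u=x+iy$. From $\Re\e^u>2$ and $|\Im\e^u|<\pi/2$ we get $x>\log2$ and $|y|\leq\frac\pi2|\sin y|<3\,\e^{-x}$. In particular, $\phi$ is a Schur function in $A(\D)$, with $\phi(0)=0$ and $E_\phi=E_\phi(1)=K$. The same bounds give $2\leq|u+1|^2\leq16x^2$, so that
\begin{displaymath}
|\phi'|\leq|u'|\qquad\text{and}\qquad|\phi|^2=1-\frac{4x}{|u+1|^2}\leq\e^{-1/(4x)} .
\end{displaymath}
Taking $u$ as the variable of integration and using $\frac{k}{4x}+\frac x4\geq\frac{\sqrt k}{2}$, we find
\begin{displaymath}
\int_\D|\phi|^{2k}|\phi'|^2\,dA\leq\frac6\pi\int_0^\infty\e^{-k/(4x)-x}\,dx\leq3\,\e^{-\sqrt k/2},\qquad k\geq0 .
\end{displaymath}
The first inequality in \eqref{CS} now shows that $C_\phi$ is bounded on $\Dir$ and that $a_n(C_\phi)^2\leq3\sum_{k\geq n}k\,\e^{-\sqrt{k-1}/2}$. Hence $a_n(C_\phi)=O(\e^{-b\sqrt n})$ for every $b<1/4$.

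\end{document}
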